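\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Claim}{Claim}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Tam}{\mathcal{T}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Norm}{\mathcal{N}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\dist}{d}

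\title{The total Rise-Contact symmetry of Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pons proved that rises and contacts have a symmetric joint distribution on $m$-Tamari intervals. We show that they are two among $m+2$ partition-valued statistics permuted by an action of $\Sym_{m+2}$, and that $m+2$ is best possible. We express their joint distribution through double Hurwitz numbers. We also extend the distance-preserving symmetry to $\nu$-Tamari intervals, and find exactly when it holds inside a single lattice.
\end{abstract}

\maketitle

\section{Introduction}

The $m$-Tamari lattices were introduced by Bergeron and Pr\'eville-Ratelle \cite{BPR} in the study of trivariate diagonal harmonics. By \cite{BFP}, the lattice of size $n$ has
\begin{equation}
\label{eq:count}
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
\end{equation}
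intervals. Each interval determines two partitions of $n$, each with a distinguished part: the \emph{rises} of its upper path and the \emph{contacts} of its lower path. Pons \cite{Pons} constructed an involution which exchanges them and preserves the \emph{distance}, that is, the length of a longest chain. This settled Conjecture~17 of \cite{PR}.

There are reasons to expect more symmetry. For $m=1$, Chapoton \cite{Cha} found three integer statistics with a totally symmetric distribution, two of which record the numbers of parts of the rises and of the contacts. For general $m$, the number \eqref{eq:count} is the Euler characteristic of a moduli space attached to the Kronecker quiver with $m+2$ arrows \cite{ACMR}, and these arrows can be permuted. Intervals of the related \emph{greedy} order are equinumerous with planar constellations \cite{BC,BF}, but no such family of maps is known for the $m$-Tamari lattice when $m>1$. The closest recent work is that of Burcroff, Lee and Mou \cite{BLM}. They encode $m$-Tamari intervals by \emph{$m$-leafy trees}, whose reflection gives a second involution, different from that of Pons.

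We prove here that the exchange of rises and contacts is one transposition in an action of $\Sym_{m+2}$, which permutes $m+2$ partitions together with their distinguished parts. To our knowledge this is new even for $m=1$, and for $m>1$ it is new even at the level of numbers of parts. The proof realizes the generating function of intervals as a limit of traces of commuting elements in Hecke algebras. It also gives a formula for the joint distribution of rises and contacts. The distribution of the rise partition was found in \cite{BCP}.

Section~\ref{sec:words} encodes intervals by words, for all the $\nu$-Tamari lattices of \cite{PV}. In Section~\ref{sec:statistics} we state the main result, Theorem~\ref{thm:total}, and show that it is optimal. We also state there the formula (Theorem~\ref{thm:hurwitz}) and the extension of the theorem of Pons, distance included, to all $\nu$ (Theorem~\ref{thm:mirror}). The latter is proved in Section~\ref{sec:mirror} by reading words backwards. Section~\ref{sec:total} contains the proofs of the first two theorems.

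\begin{Remark}
The involution of Theorem~\ref{thm:mirror} is explicit, but the action of Theorem~\ref{thm:total} comes from a counting argument. We give the joint generating function of the $m+2$ partitions, and we read the number of parts of each new partition directly on the interval. We do not know a natural rule for reading the parts themselves.
\end{Remark}

\section{Tamari interval-words}
\label{sec:words}

\subsection{The lattices}

Let $\nu=(\nu_1,\dots,\nu_n)$ be a sequence of nonnegative integers, with $n\geq1$.

\begin{Definition}
Consider a word with $n$ letters $N$ and $\nu_1+\dots+\nu_n$ letters $E$. Its $i$-th letter $N$, written $N_i$, raises the \emph{height} by $\nu_i$, and each $E$ lowers it by $1$. The word is a \emph{$\nu$-path} if the height, starting from $0$, is never negative. The \emph{excursion} of $N_i$ is the shortest factor which begins with $N_i$ and ends at its starting height. A \emph{rotation} exchanges a letter $E$ with an excursion that immediately follows it. The \emph{$\nu$-Tamari lattice} $\Tam_\nu$ is the set of $\nu$-paths, where $P\leq Q$ if a sequence of rotations leads from $P$ to $Q$.
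\end{Definition}

This is the lattice of \cite{PV} for the boundary $NE^{\nu_1}\cdots NE^{\nu_n}$. The $m$-Tamari lattice $\Tam_n^{(m)}$ is the case $\nu=(m,\dots,m)$.

We read a path with a stack. The step $N_i$ pushes the \emph{labels} $(i,\nu_i),\dots,(i,1)$, in this order. Each $E$ pops the top label $\mu$, and is then written $E_\mu$. The size of the stack is the height.

\begin{Definition}
The \emph{support} of $N_j$ is the top label just before $N_j$, or the symbol $0$ if the stack is empty. We write $c_\mu(P)$ for the number of steps $N$ of $P$ with support $\mu$. For a label $\mu$, we write $e_\mu(P)$ for the number of steps $N$ before $E_\mu$.
\end{Definition}

Thus $\mu=(i,k)$ is in the stack just before $N_j$ if and only if $i<j\leq e_\mu$. The last step $N$ in the excursion of $N_j$ has index $\varepsilon_j=e_{(j,\nu_j)}$, or $\varepsilon_j=j$ if $\nu_j=0$.

A rotation at a factor $E_\mu N_j$ raises $e_\mu$ from $j-1$ to $\varepsilon_j$ and leaves the rest of the vector $e$ unchanged. It changes only one support, that of $N_j$. The new support is $\mu$, and the old one is the label just under $\mu$, or $0$ if there is none.

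The next criterion is a form of the bracket vector description of \cite{CPS}. We give the proof because we need the last assertion.

\begin{Proposition}
\label{prop:order}
We have $P\leq Q$ if and only if $e_\mu(P)\leq e_\mu(Q)$ for every label $\mu$. If $P<Q$, there is a rotation $P\to P'\leq Q$ at a step $E_\mu$ such that the stack under $\mu$ is the same in $P$ and in $Q$.
\end{Proposition}

\begin{proof}
The condition is necessary, since rotations increase $e$. Suppose that it holds and that $P\neq Q$. After their longest common prefix, $P$ continues with $E$ and $Q$ with some $N_j$, as otherwise the top label would violate the condition. Let $E_\mu$ be the step before $N_j$ in $P$, and let $P'$ be obtained by rotating there. The label $\mu$ is in the stack at the end of the common prefix. Hence in $Q$ it is popped after the excursion of $N_j$, and
\[
e_\mu(Q)\geq\varepsilon_j(Q)\geq\varepsilon_j(P)=e_\mu(P').
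\]
So $e(P')\leq e(Q)$, and we conclude by induction on $\sum_\mu(e_\mu(Q)-e_\mu(P))$.
\end{proof}

\subsection{Interval-words}

\begin{Definition}
An \emph{interval-word} of type $\nu$ is a word with $n$ letters $N$, $n$ letters $S$ and $\nu_1+\dots+\nu_n$ letters $E$, subject to the following conditions.
\begin{enumerate}
\item There is no factor $SN$.
\item The letters $N$ and $S$, read as opening and closing parentheses, are well matched. The factor from $N_i$ to its matching $S$ is the \emph{arch} of $N_i$.
\item Give weight $\nu_i$ to $N_i$, $-1$ to $E$ and $0$ to $S$. Then every arch has total weight at most $0$. The opposite of this weight is the \emph{excess} of the arch.
\end{enumerate}
\end{Definition}

A suffix of such a word is a concatenation of arches and of letters $E$ and $S$, so its weight is at most $0$. Erasing the letters $S$ therefore leaves a $\nu$-path.

\begin{Proposition}
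\label{prop:words}
For an interval $[P,Q]$ of $\Tam_\nu$, insert in $Q$ the factor $S^{c_\mu(P)}$ just before each step $E_\mu$, and $S^{c_0(P)}$ at the end. This is a bijection from the intervals of $\Tam_\nu$ to the interval-words of type $\nu$.
\end{Proposition}

For example, take $\nu=(1,1)$, $P=NENE$ and $Q=NNEE$. The intervals $[P,P]$, $[P,Q]$ and $[Q,Q]$ give $NENESS$, $NNEESS$ and $NNESES$.

\begin{proof}
Fix $Q$. The ways of inserting $n$ letters $S$ in $Q$ without creating a factor $SN$ correspond to the vectors $c=(c_0,(c_\mu))$ of nonnegative integers with sum $n$. For $\mu=(i,k)$, set
\[
\gamma_\mu=\sum_{l\leq k}c_{(i,l)}+\sum_{i<j\leq e_\mu(Q)}\ \sum_l c_{(j,l)}.
\]
This is the number of letters $S$ between $N_i$ and $E_\mu$. Consider the condition
\begin{equation}
\label{eq:star}
\gamma_\mu\leq e_\mu(Q)-i\qquad\text{for every label }\mu=(i,k).
\end{equation}

We first show that \eqref{eq:star} characterizes interval-words. An arch of weight at most $0$ contains the excursion of its first letter, because heights go down by unit steps. So in an interval-word $N_i$ is still open at $E_\mu$, which gives \eqref{eq:star}.

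Conversely, assume \eqref{eq:star}. An excursion has the form $N_iQ_1E_{(i,1)}\cdots Q_{\nu_i}E_{(i,\nu_i)}$, where each $Q_k$ is a concatenation of excursions. By induction on the length, \eqref{eq:star} implies that after the insertion every nonempty prefix of an excursion has more letters $N$ than $S$. So the word is well matched, and the arch of $N_i$ contains all the steps $E_{(i,k)}$. Applying this to each $N_j$ inside a given arch, we see that this arch has weight at most $0$.

Next, let $P\leq Q$ and $c=c(P)$. Then $\gamma_\mu$ counts the steps $N_j$ of $P$ whose support $\mu'=(i',k')$ is popped in $Q$ after $N_i$ and no later than $\mu$. Such a step satisfies
\[
i\leq i'<j\leq e_{\mu'}(P)\leq e_{\mu'}(Q)\leq e_\mu(Q),
\]
so \eqref{eq:star} holds.

Finally, let $c$ satisfy \eqref{eq:star}. A path $P$ with $c(P)=c$ must be built by the following rule. Let $\mu$ be the top label, or $0$ for an empty stack. If $\mu$ has supported fewer than $c_\mu$ steps so far, write $N$. Otherwise write $E$, or stop if the stack is empty.

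This writes $p\leq n$ letters $N$, and $\sum_{i>p}\sum_kc_{(i,k)}=n-p$. The set $\{p+1,\dots,n\}$ splits into integer intervals $[i,\varepsilon_i(Q)]$. By \eqref{eq:star}, each of them contributes less than its cardinality to this sum. Hence $p=n$, and $P$ is a $\nu$-path with $c(P)=c$. If we had $e_\mu(P)>e:=e_\mu(Q)$ for some $\mu=(i,k)$, the steps $N_{i+1},\dots,N_{e+1}$ of $P$ would all be counted by $\gamma_\mu$, against \eqref{eq:star}. So $P\leq Q$ by Proposition~\ref{prop:order}.
\end{proof}

\begin{Remark}
Recording the contacts of the lower path on the upper path is the idea behind the grafting trees of \cite{Pons}. For $\nu=(m,\dots,m)$, the inequality on arches is a variant of the one defining the $m$-leafy trees of \cite{BLM}. The correspondence with intervals is different: the reflection of \cite{BLM} does not preserve the distance, whereas ours will.
\end{Remark}

\section{Statistics}
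\label{sec:statistics}

\subsection{Statement of the main results}

A \emph{pointed partition} of $n$ is a pair $\pi=(d;\lambda)$, where $d\geq1$ and $\lambda$ is a partition of $n-d$. It has $1+\ell(\lambda)$ parts. For alphabets $\dot X=(\dot x_1,\dot x_2,\dots)$ and $X=(x_1,x_2,\dots)$, we put
\[
w(\pi;\dot X,X)=\dot x_d\,x_{\lambda_1}x_{\lambda_2}\cdots.
\]
We write $\mathbf a$ for the alphabet $(a,a^2,a^3,\dots)$.

\begin{Definition}
Let $I=[P,Q]$ be an interval of $\Tam_\nu$.
\begin{itemize}
\item The \emph{rises} $R(I)$ are the lengths of the maximal runs of letters $N$ in $Q$. The first run is distinguished.
\item The \emph{contacts} $C(I)$ are the nonzero numbers $c_\mu(P)$, with $c_0(P)$ distinguished.
\item The \emph{distance} $\dist(I)$ is the largest number of rotations in a sequence from $P$ to $Q$.
\item A label $\mu$ is \emph{active} if $c_\mu(P)>0$ or if $E_\mu$ is followed by $N$ in $Q$. We write $\act_k(I)$ for the number of active labels of the form $(i,k)$.
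\end{itemize}
\end{Definition}

In $\Tam_n^{(m)}$, the number $c_{(i,k)}$ is the $m$-contact of index $(i,m+1-k)$ of \cite[Section~5.1]{Pons}. The main theorem of that paper thus says that $(R,C,\dist)$ and $(C,R,\dist)$ have the same distribution on the intervals of $\Tam_n^{(m)}$.

For a multiset $M$ of $n$ nonnegative integers, let $\Int(M)$ be the disjoint union of the sets of intervals of $\Tam_\nu$, over the distinct orderings $\nu$ of $M$. For $M=\{m,\dots,m\}$, this is just the set of intervals of $\Tam_n^{(m)}$. Throughout, $m\geq1$ and $\Sym_{m+2}$ permutes $\{0,\dots,m+1\}$.

\begin{Theorem}[total symmetry]
\label{thm:total}
Suppose that all elements of $M$ are at least $m$. There are maps $\pi_0,\dots,\pi_{m+1}$ from $\Int(M)$ to the pointed partitions of $n$, and an action of $\Sym_{m+2}$ on $\Int(M)$, such that
\begin{enumerate}
\item $\pi_0=R$ and $\pi_{m+1}=C$;
\item $\pi_k(I)$ has $n-\act_k(I)$ parts, for $1\leq k\leq m$;
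\item $\pi_{\sigma(k)}(\sigma\cdot I)=\pi_k(I)$ for all $\sigma$, $k$ and $I$.
\end{enumerate}
The joint generating function of $\pi_0,\dots,\pi_{m+1}$ is the value at $h=0$ of the series \eqref{eq:Phi}.
\end{Theorem}

For example, the $13$ intervals of $\Tam_3^{(1)}$ form orbits of sizes $3$, $3$, $6$ and $1$. Up to order, their triples of partitions are
\[
\big((3),(3),(1;1,1)\big),\quad\big((3),(2;1),(2;1)\big),\quad\big((3),(2;1),(1;2)\big),\quad\big((2;1),(2;1),(2;1)\big).
\]

The theorem has a consequence which involves explicit statistics only. Let $\act_0(I)$ and $\act_{m+1}(I)$ be $n$ minus the number of parts of $R(I)$ and of $C(I)$, respectively. Then $\sum_{I\in\Int(M)}\prod_ku_k^{\act_k(I)}$ is symmetric in $u_0,\dots,u_{m+1}$. For $\Tam_3^{(m)}$, it equals $\mathsf e_2^2+\mathsf e_1\mathsf e_3+2\mathsf e_4+\mathsf e_3$ in terms of elementary symmetric polynomials.

In a statement valid for all $n$, neither a further statistic nor the distance can be added.

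\begin{Proposition}
\label{prop:optimal}
Suppose that $K$ statistics on the intervals of $\Tam_2^{(m)}$, two of which are $R$ and $C$, have a totally symmetric joint distribution. Then $K\leq m+2$. If the symmetry holds for each fixed value of the distance, then $K=2$.
\end{Proposition}

\begin{proof}
The lattice is a chain $0<1<\dots<m$. The interval $[i,j]$ has $R=(2)$ if and only if $j=m$, and $C=(2)$ if and only if $i=0$. Choose an interval uniformly at random. By symmetry, each statistic equals $(2)$ with probability $\frac2{m+2}$, and any two of them do so together with probability $\frac2{(m+1)(m+2)}$. The number of statistics equal to $(2)$ therefore has variance
\[
\frac{2K}{m+2}+\frac{2K(K-1)}{(m+1)(m+2)}-\frac{4K^2}{(m+2)^2}=\frac{2Km\,(m+2-K)}{(m+1)(m+2)^2}.
\]
This forces $K\leq m+2$. Next, both intervals of distance $m-1$ have $R\neq C$. Under the second hypothesis, the $K$ statistics are then pairwise distinct on these intervals. There are only two pointed partitions of $2$.
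\end{proof}

Our second result computes the distribution. For partitions $\alpha,\beta$ of $n$, let $n!\,H^r_{\alpha\beta}$ be the number of tuples $(\sigma,\tau_1,\dots,\tau_r,\sigma')$ in $\Sym_n$ which have product $1$ and generate a transitive group, where the $\tau_i$ are transpositions and $\sigma,\sigma'$ have cycle types $\alpha,\beta$. By the Riemann--Hurwitz formula, this vanishes unless $r=\ell(\alpha)+\ell(\beta)-2+2g$ for an integer $g\geq0$, the genus. Given alphabets $X$ and $Y$, define $p_k$ and $q_k$ by
\begin{equation}
\label{eq:pq}
\sum_{k\geq1}p_kz^k=\log\Big(1+\sum_{k\geq1}x_kz^k\Big),\qquad
\sum_{k\geq1}q_kz^k=\log\Big(1+\sum_{k\geq1}y_kz^k\Big).
\end{equation}
We write $p_\alpha=\prod_ip_{\alpha_i}$, and likewise $q_\beta$.

\begin{Theorem}[Hurwitz formula]
\label{thm:hurwitz}
Let $\mathcal F=\sum_{n\geq1}t^n\sum_{\alpha,\beta\vdash n}\frac{m^r}{r!}H^r_{\alpha\beta}\,p_\alpha q_\beta$, where $r=\ell(\alpha)+\ell(\beta)-2$. Then
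\[
1+\sum_{n\geq1}t^n\sum_{I}w(C(I);\mathbf a,X)\,w(R(I);Y,Y)=\exp\Big(\sum_{k\geq1}k\,a^k\,\frac{\partial\mathcal F}{\partial p_k}\Big),
\]
where $I$ runs over the intervals of $\Tam_n^{(m)}$.
\end{Theorem}

For example, take $m=1$ and all $x_k=y_k=1$. The exponent is
\[
at+\big(\tfrac32a^2+a\big)t^2+\big(\tfrac{10}3a^3+4a^2+3a\big)t^3+\cdots,
\]
and its exponential is $1+at+(2a^2+a)t^2+(5a^3+5a^2+3a)t^3+\cdots$.

The third result keeps the distance, and gives the exact range of the theorem of Pons.

\begin{Theorem}[symmetry with distance]
\label{thm:mirror}
\leavevmode
\begin{enumerate}
\item For every multiset $M$, there is an involution on $\Int(M)$ which exchanges $R$ and $C$ and preserves the distance.
\item Let $k$ be the first index with $\nu_k>0$, or $k=n$ if there is none. Then $(R,C,\dist)$ and $(C,R,\dist)$ have the same distribution on the intervals of the single lattice $\Tam_\nu$ if and only if $\nu_{k+1}=\dots=\nu_{n-1}$.
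\end{enumerate}
\end{Theorem}

\subsection{Distance and excess}

Other formulas for the distance appear in \cite{Pons} and, for every $\nu$, in \cite{Stable}. The following one is suited to interval-words.

\begin{Proposition}
\label{prop:distance}
The distance of an interval is the sum of the excesses of the arches of its word.
\end{Proposition}

\begin{proof}
Fix $Q$, and let $D(P)$ be this sum for the interval $[P,Q]$. Let $\hgt(\mu)$ be the height of $Q$ just before $E_\mu$, and let $\hgt(0)=0$. The excess of an arch is its initial height minus its final height. A step $N$ of $Q$ with support $\mu$ starts at height $\hgt(\mu)$. Hence
\[
D(P)=\sum_\mu\big(c_\mu(Q)-c_\mu(P)\big)\hgt(\mu),
\]
and $D(Q)=0$.

Consider a rotation $P\to P'\leq Q$ at $E_\mu$, with $\mu=(i,k)$. It lowers $D$ by $\hgt(\mu)-\hgt(\mu')$, where $\mu'$ is just under $\mu$ in the stack of $P$. Either $\mu'=0$, or $\mu'=(i,k+1)$, or $\mu'=(i',k')$ with $i'<i\leq e_{\mu'}(P)\leq e_{\mu'}(Q)$. In each case $\mu'$ also lies under $\mu$ in $Q$, so $D$ drops by at least $1$. For the rotation given by Proposition~\ref{prop:order}, it drops by exactly $1$. The longest sequence of rotations from $P$ to $Q$ thus has length $D(P)$.
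\end{proof}

\section{The mirror involution}
\label{sec:mirror}

\begin{Definition}
Attach the number $\nu_i$ to the arch of $N_i$. The \emph{mirror} of an interval-word is obtained by reading it backwards and exchanging $N$ with $S$. Each arch keeps its number, and this defines the type of the new word.
\end{Definition}

In the example following Proposition~\ref{prop:words}, the mirror exchanges the first and third words and fixes the second.

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
The mirror creates no factor $SN$. It preserves the nesting of arches and the number of letters $E$ in each arch, hence every excess. It is therefore an involution on the interval-words whose type is an ordering of $M$, and it preserves the distance by Proposition~\ref{prop:distance}. In a word, $R$ lists the runs of $N$ with the first one distinguished, and $C$ lists the runs of $S$ with the last one distinguished. This proves~(1).

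Suppose that $\nu_{k+1}=\dots=\nu_{n-1}$. The value of $\nu_n$ only affects the length of the final run of $E$ in every path. It has no effect on the lattice or on $R$ and $C$, so we may assume that $\nu_{k+1}=\dots=\nu_n$. Since heights are nonnegative and $SN$ is forbidden, every interval-word starts with $N^k$. For the same reasons, the arch of $N_k$ ends at height $0$ and is followed by letters $S$ only. The first $k$ arches thus keep their positions under the mirror, and the type is preserved.

Conversely, suppose that the symmetry holds in $\Tam_\nu$. Let $2\leq b\leq n-1-k$, and put $p=n-1-b\geq k$. We compare the intervals with $R=(n-b;b)$ and $C=(n-1;1)$ to those for which these two values are swapped. When every $N$ precedes every $S$, the arches form a chain and the mirror preserves the type. Such words contribute equally to both sides. The remaining words have the respective forms
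\[
N^{p+1}E^*\,S\,E^*N^bE^*S^{n-1}\qquad\text{and}\qquad N^{n-1}E^*S^bE^*\,N\,E^*S^{p+1},
\]
with a nonempty middle run of $E$. The distance must have the same minimum on these two families.

In both families, the arch of $N_i$ has excess $\nu_1+\dots+\nu_{i-1}$ for $i\leq p$. The other arches form two chains, of lengths $1$ and $b$. The distance is smallest when the outer arch of each chain has excess $0$. This can be achieved, since the middle run then has length $\nu_1+\dots+\nu_p>0$. The chain $N_{i+1},\dots,N_{i+b}$ then has total excess $\sum_{r=1}^{b-1}(b-r)\nu_{i+r}$, where $i=p+1$ in the first family and $i=p$ in the second. Therefore
\[
\sum_{r=1}^{b-1}(b-r)(\nu_{p+r+1}-\nu_{p+r})=0.
\]
Taking $b=2,3,\dots,n-1-k$ in turn gives $\nu_{n-1}=\nu_{n-2}=\dots=\nu_{k+1}$.
\end{proof}

\section{The total symmetry}
\label{sec:total}

We first write an equation for the generating function of intervals. We then define a series which is visibly symmetric in $m+2$ pairs of alphabets. We prove that its coefficients are nonnegative integers, and that a specialization of it satisfies the same equation.

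\subsection{A functional equation}

Let $t_m,t_{m+1},\dots,t_J$ be variables, where $J\geq m$ is arbitrary. All series are formal in these variables. Put
\[
A(\dot Y)=\sum_{\nu}t_{\nu_1}\cdots t_{\nu_n}\sum_{I}w(R(I);\dot Y,Y)\;w(C(I);\mathbf a,X)\prod_{k=1}^mu_k^{\act_k(I)},
\]
where $\nu$ runs over the nonempty sequences with entries in $[m,J]$, and $I$ over the intervals of $\Tam_\nu$. Let $F=1+A(Y)$, and
\[
G_0(\omega)=\sum_{j=m}^Jt_j\,\omega^{j-m},\qquad G(\omega)=G_0(\omega)\prod_{k=1}^m\big(1+u_k(\omega-1)\big).
\]
Let $\nabla$ be the operator, linear over all variables except $a$, such that
\[
\nabla a^c=a^c+x_1a^{c-1}+\dots+x_c.
\]
Finally, write $\dot Y^+=(\dot y_2,\dot y_3,\dots)$ for the shift of an alphabet. The following refines the equation of \cite{BFP}.

\begin{Proposition}
\label{prop:equation}
Let $F\nabla$ be the operator $f\mapsto F\cdot\nabla f$. The series $A$ is the only series, linear in $\dot Y$, which satisfies
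\begin{equation}
\label{eq:tamari}
A(\dot Y)=a\,G(F\nabla)\big(\dot y_1+A(\dot Y^+)\big),\qquad F=1+A(Y).
\end{equation}
\end{Proposition}

\begin{proof}
Call \emph{reduced} an interval-word whose final run of $S$ has been removed. The variable $a$ counts its unmatched letters $N$. Cutting at the steps $E_{(1,1)},\dots,E_{(1,j)}$, where $j=\nu_1$, we write a reduced word as
\[
N\,W_0\,(S^{l_1}EW_1)\cdots(S^{l_j}EW_j).
\]
For the labels inside $W_k$, condition \eqref{eq:star} says that $W_k$ is reduced or empty. For the label $(1,k)$, it says that $l_k$ is at most the number of unmatched letters $N$ in the factor going from $W_0$ to $W_{k-1}$.

The first rise is one more than that of $W_0$, so $W_0$ contributes $\dot y_1+A(\dot Y^+)$. Appending a factor $S^{l_k}EW_k$ applies $F\nabla$. The label $(1,k)$ is inactive exactly when $l_k=0$ and $W_k$ is empty, so for $k\leq m$ the operator becomes $1+u_k(F\nabla-1)$. The first letter contributes $at_j$. This gives \eqref{eq:tamari}, which determines $A$ by induction on the degree in the $t_j$.
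\end{proof}

\subsection{Commuting elements in Hecke algebras}

Let $v=e^{\hbar/2}$ and $h=v-v^{-1}$, and let $\KK=\QQ((h))=\QQ((\hbar))$. The Hecke algebra $\HH_n$ is generated over $\KK$ by $T_1,\dots,T_{n-1}$, subject to the braid relations and to $T_i^2=1+hT_i$. We take $\HH_0=\HH_1=\KK$, and we extend scalars to our variables when needed. The standard basis is $(T_w)_{w\in\Sym_n}$, and $\tau(g)$ denotes the coefficient of the identity in $g$. A product of generators has coefficients in $\NN[h]$.

Let $\sh:\HH_{n-1}\to\HH_n$ send $T_i$ to $T_{i+1}$. Inside $\HH_n$, let $\HH^{(j)}=\sh^j\HH_{n-j}$, which is generated by $T_{j+1},\dots,T_{n-1}$. For $n\geq2$ we have $\HH_n=\HH^{(1)}+\HH^{(1)}T_1\HH^{(1)}$, and $\tau$ vanishes on the second summand.

We use the following standard facts. See \cite{GP,Mat} for the first three.

\begin{enumerate}
\item[(H1)] The form $\tau$ is a trace, and $(T_w)$ and $(T_{w^{-1}})$ are dual bases for it. Consequently $\sum_wT_w\,g\,T_{w^{-1}}$ commutes with $\HH_n$, for any $g$ in an algebra containing $\HH_n$.
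\item[(H2)] The algebra $\HH_n$ is split semisimple, with irreducible characters $\chi^\lambda$ for $\lambda\vdash n$. Restriction to $\HH^{(1)}$ is multiplicity free, so the centralizer of $\HH^{(1)}$ is commutative.
\item[(H3)] The Jucys--Murphy element $L_n=T_1\cdots T_{n-1}T_{n-1}\cdots T_1$ commutes with $\HH^{(1)}$. For a polynomial $f$, let $K_0(f)=1$ and $K_n(f)=f(L_n)\sh K_{n-1}(f)$. Then $K_n(f)$ is central. It acts in the representation $\lambda$ by $\prod_{\square\in\lambda}f(v^{2\ct(\square)})$, where $\ct$ is the content.
\item[(H4)] Let $s_\lambda[X]$ be the Schur function in which the $k$-th power sum is set to $kp_k/(v^k-v^{-k})$, with $p_k$ as in \eqref{eq:pq}. These form a basis of $\KK[X]$. Put $\tr_X=\sum_\lambda s_\lambda[X]\chi^\lambda$. For a composition $\alpha$ of $n$, let $T_\alpha$ be the increasing product of the $T_i$ such that $i$ is not a partial sum of $\alpha$. The Frobenius formula of Ram \cite{Ram} reads, in our normalization,
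\[
\tr_X(T_\alpha)=\prod_i(x_{\alpha_i}/h).
\]
\end{enumerate}

The central element $\sum_wT_wT_{w^{-1}}$ is congruent to $n!$ modulo $h$, so it is invertible. Let $\Pi_n$ be its inverse. We also use the relative norms (see \cite{Jon})
\[
\Norm_j(g)=\sum_{i=j+1}^n(T_{i-1}\cdots T_{j+1})\,g\,(T_{j+1}\cdots T_{i-1}).
\]
The first term is $g$, and the sum is $0$ when $j=n$. Expanding the squares in $L_n$ from the middle outwards, and using the braid relations, gives
\begin{equation}
\label{eq:L}
L_n=1+h\,\Norm_1(T_1).
\end{equation}
Any factor that commutes with $\HH^{(j)}$ can be moved in or out of $\Norm_j$.

\begin{Lemma}
\label{lem:average}
Let $j<n$, and let $g\in\HH_n$ commute with $\HH^{(j+1)}$. Then $\Norm_j(g)$ commutes with $\HH^{(j)}$, and
\[
\tau\big(\sh^j(\Pi_{n-j})\,\Norm_j(g)\big)=\tau\big(\sh^{j+1}(\Pi_{n-j-1})\,g\big).
\]
\end{Lemma}

\begin{proof}
Let $z=\sh^{j+1}(\Pi_{n-j-1})\,g$. Then $g=\sum_uT_uzT_{u^{-1}}$, summed over the standard basis of $\HH^{(j+1)}$. The elements $T_{i-1}\cdots T_{j+1}$ correspond to the minimal coset representatives. Hence $\Norm_j(g)=\sum_wT_wzT_{w^{-1}}$, summed over the standard basis of $\HH^{(j)}$. The first assertion follows from (H1). As $\tau$ is a trace, the left side of the identity equals $\tau\big(\sum_wT_{w^{-1}}\sh^j(\Pi_{n-j})T_w\,z\big)=\tau(z)$.
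\end{proof}

\begin{Definition}
For alphabets $\dot X$ and $X$, define $\Gamma_n(\dot X,X)\in\HH_n$ for $n\geq1$ by
\begin{equation}
\label{eq:Gamma}
\Gamma_n(\dot X,X)=\dot x_1\sh\Gamma_{n-1}(X)+h\,\Norm_1\big(T_1\sh\Gamma_{n-1}(\dot X^+,X)\big).
\end{equation}
Here $\Gamma_0(X)=1$ and $\Gamma_n(X)=\Gamma_n(X,X)$, and the second term is absent for $n=1$.
\end{Definition}

For example, $\Gamma_2(\dot X,X)=\dot x_1x_1+h\dot x_2T_1$. By the next lemma, $\Gamma_n(X)$ is a generating function for the Geck--Rouquier basis of the center \cite{GR}, and $\Gamma_n(\dot X,X)$ is a pointed version of it.

\begin{Lemma}
\label{lem:Gamma}
\leavevmode
\begin{enumerate}
\item The element $\Gamma_n(\dot X,X)$ is linear in $\dot X$ and commutes with $\HH^{(1)}$.
\item For $g\in\HH_{n-1}$, we have
\begin{align*}
\tau\big(\Gamma_n(\dot X,X)\sh g\big)&=\dot x_1\,\tau\big(\Gamma_{n-1}(X)\,g\big),\\
\tau\big(\Gamma_n(\dot X,X)\,T_1\sh g\big)&=h\,\tau\big(\Gamma_{n-1}(\dot X^+,X)\,g\big)\qquad(n\geq2).
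\end{align*}
\item For $g\in\HH_n$, we have $\tau(\Gamma_n(X)g)=h^n\tr_X(g)$. In particular, $\Gamma_n(X)$ is central.
\item For $U=(1,u,u^2,\dots)$, we have $\Gamma_n(U)=K_n(1+u(\omega-1))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Point (1) follows by induction from Lemma~\ref{lem:average}. The first identity of (2) holds because $\tau$ vanishes on $\HH^{(1)}T_1\HH^{(1)}$.

For the second identity, (1) lets us replace $T_1\sh g$ by $\sh(g)T_1$. The first term of \eqref{eq:Gamma} then contributes $0$. The term of index $i$ in $\Norm_1$ contributes $h\,\tau(T_1D_iT_1b_i)$, where $D_i=T_{i-1}\cdots T_2$ and $b_i\in\HH^{(1)}$. For $i>2$ we have $T_1D_iT_1=D_iT_1T_2$, so this is $0$. For $i=2$ it is $h\,\tau(b_2)$, and $b_2=\sh(\Gamma_{n-1}(\dot X^+,X)g)$.

We turn to (3). Modulo the commutators $[\HH^{(1)},\HH_n]$, the algebra is spanned by the elements $\sh g$ and $T_1\sh g$. Since $T_1$ commutes with $\HH^{(2)}$, induction shows that it is spanned, modulo the same commutators, by the $T_\alpha$. Both sides of (3) vanish on these commutators. On $T_\alpha$, both equal $h^{n-\ell(\alpha)}\prod_ix_{\alpha_i}$, by (2) and (H4). Centrality follows, as $\tr_X$ is a trace and $\tau$ is nondegenerate.

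Finally $U^+=uU$. So \eqref{eq:Gamma}, \eqref{eq:L} and the centrality of $\Gamma_{n-1}(U)$ give $\Gamma_n(U)=(1+u(L_n-1))\sh\Gamma_{n-1}(U)$, which proves (4).
\end{proof}

\subsection{A symmetric and positive series}

Take $m+2$ pairs of alphabets $(\dot X^k,X^k)$, for $0\leq k\leq m+1$. Define
\begin{align*}
Z_n&=\tau\Big(\Pi_n\,K_n(G_0)\prod_k\Gamma_n(X^k)\Big),\\
V_n&=\tau\Big(\sh(\Pi_{n-1})\,K_n(G_0)\prod_k\Gamma_n(\dot X^k,X^k)\Big),
\end{align*}
and
\begin{equation}
\label{eq:Phi}
\Phi=\frac{\sum_{n\geq1}h^{2-2n}\,V_n}{\sum_{n\geq0}h^{-2n}\,Z_n}.
\end{equation}
By Lemma~\ref{lem:Gamma} and (H2), the factors $\Gamma_n$ commute with each other. Hence \emph{$\Phi$ is symmetric in the $m+2$ pairs of alphabets}. The next proposition shows that the division creates no signs. Its proof imitates the exploration of the connected component of the root in a tuple of permutations.

\begin{Proposition}
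\label{prop:positive}
There are polynomials $\kappa_j$ in $h$ and the other variables, with coefficients in $\NN$, such that $V_n=\sum_{j=1}^n\kappa_jZ_{n-j}$ for all $n\geq1$. Equivalently, $\Phi=\sum_{j\geq1}h^{2-2j}\kappa_j$.
\end{Proposition}

\begin{proof}
An \emph{expression of level $j\geq1$} is a formal product, in any order, of the following symbols:
\begin{itemize}
\item any number of generators $T_i$ with $i<j$;
\item any number of symbols $\mathsf L_r$ with $0\leq r<j$;
\item exactly one symbol $\mathsf K_r$, with $0\leq r\leq j$;
\item for each $k$, exactly one symbol $\mathsf G^k_r(\Xi)$, with $0\leq r\leq j$. Here $\Xi=(\xi_1,\xi_2,\dots)$ is an iterated shift of $X^k$ or $\dot X^k$, and $\Xi=X^k$ if $r=j$.
\end{itemize}
We call $r$ the \emph{depth} of the symbol. For $n\geq j$, we evaluate the last three kinds of symbols in $\HH_n$ as $\sh^rL_{n-r}$, $\sh^rK_{n-r}(G_0)$ and $\sh^r\Gamma_{n-r}(\Xi,X^k)$. By (H3) and Lemma~\ref{lem:Gamma}, every factor then commutes with $\HH^{(j)}$. The \emph{value} at $n$ of an expression $\mathcal E$ of level $j$ is $\tau(\sh^j(\Pi_{n-j})\,\mathcal E)$, or $0$ if $n<j$. Thus $V_n$ is the value of an expression of level $1$.

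If an expression has a symbol of depth $r<j$, we rewrite the leftmost such symbol by one of the identities
\begin{align*}
\mathsf K_r&=G_0(\mathsf L_r)\,\mathsf K_{r+1},\\
\mathsf L_r&=1+h\,\Norm_{r+1}(T_{r+1}),\\
\mathsf G^k_r(\Xi)&=\xi_1\,\mathsf G^k_{r+1}(X^k)+h\,\Norm_{r+1}\big(T_{r+1}\,\mathsf G^k_{r+1}(\Xi^+)\big).
\end{align*}
To remove the norm, write $g_i=(T_{i-1}\cdots T_{r+2})\,g\,(T_{r+2}\cdots T_{i-1})$, so that
\[
\Norm_{r+1}(g)=\sum_{i=r+2}^jg_i+\Norm_j(g_{j+1}).
\]
The terms with $i\leq j$ give expressions of level $j$. In the last term, we move all the other factors inside $\Norm_j$ and apply Lemma~\ref{lem:average}. Its contribution is then the value of the expression of level $j+1$ in which $g_{j+1}$ replaces the norm. For $n=j$, both are $0$.

So the value of the expression is a finite combination of values of expressions of levels $j$ and $j+1$. The coefficients are monomials, and the combination does not depend on $n$.

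We iterate this rule. As long as the level stays at most $j$, the symbol $\mathsf K$ and each symbol $\mathsf G^k$ are rewritten at most $j$ times. Only the rewritings of $\mathsf K$ create symbols $\mathsf L$, in bounded number. So for each $j$ the process produces finitely many expressions of level $j$. It stops at expressions with no symbol of depth less than their level. Such an expression of level $j$ evaluates to
\[
\beta\cdot\sh^j\Big(K_{n-j}(G_0)\prod_k\Gamma_{n-j}(X^k)\Big),
\]
where $\beta$ is a product of generators of $\HH_j$. Its value is $\tau(\beta)Z_{n-j}$, and $\tau(\beta)\in\NN[h]$. Collecting these terms defines $\kappa_j$.
\end{proof}

Give weight $d$ to the $d$-th letter of each alphabet. Both $V_n$ and $Z_n$ have degree $n$ in the $t_j$ and weight $n$ in each pair of alphabets. Moreover $V_n$ is linear in each $\dot X^k$, and $Z_n$ does not involve them. It follows by induction that, up to a power of $h$, each monomial of $\kappa_n$ has the form
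\begin{equation}
\label{eq:monomial}
\prod_{j\in M}t_j\ \prod_{k=0}^{m+1}w(\pi_k;\dot X^k,X^k),
\end{equation}
where $M$ is a multiset of size $n$ and the $\pi_k$ are pointed partitions of $n$.

\subsection{The specialization to Tamari intervals}

\begin{Proposition}
\label{prop:special}
Let $B(\dot Y)$ be the series obtained from $\Phi$ by setting
\[
(\dot X^0,X^0)=(\dot Y,Y),\qquad(\dot X^{m+1},X^{m+1})=(\mathbf a,X),\qquad\dot X^k=X^k=(1,u_k,u_k^2,\dots)
\]
for $1\leq k\leq m$. Then the coefficients of $B(\dot Y)$ have no pole at $h=0$, and $B(\dot Y)|_{h=0}=A(\dot Y)$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:Gamma}(4), the factor $K_n(G_0)$ and the $m$ middle factors $\Gamma_n$ combine into $K_n:=K_n(G)$. Write $\tr=\tr_X$. For $n\geq1$ and $g\in\HH_n$ with coefficients free of $a$ and $X$, put
\[
\cl(g)=h^{1-n}\,\tau\big(\Gamma_n((1,a,a^2,\dots),X)\,g\big).
\]
By Lemma~\ref{lem:Gamma}, this form vanishes on $[\HH^{(1)},\HH_n]$ and satisfies
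\begin{equation}
\label{eq:cl}
\cl(\sh g)=\tr(g),\qquad\cl(T_1\sh g)=a\cl(g).
\end{equation}
The same lemma shows that replacing each $a^{d-1}$ by $x_d$ turns $\cl(g)$ into $h\tr(g)$. Since $\nabla a^d=a\nabla a^{d-1}+x_d$, we get
\begin{equation}
\label{eq:nabla}
\nabla(a\cl g)=a\nabla\cl g+h\tr g.
\end{equation}
Note also that Lemma~\ref{lem:average} for $j=1$ holds with $\cl$ in place of $\tau$. We have $B(\dot Y)=aV(\dot Y)/Z$, where
\[
Z=\sum_{n\geq0}h^{-n}\tr\big(\Pi_nK_n\Gamma_n(Y)\big),\qquad
V(\dot Y)=\sum_{n\geq1}h^{1-n}\cl\big(\sh(\Pi_{n-1})K_n\Gamma_n(\dot Y,Y)\big).
\]

The map $g\mapsto\cl(L_{n+1}\sh g)$ is a trace on $\HH_n$. It therefore equals $\sum_\lambda f_\lambda\chi^\lambda$ for some $f_\lambda\in\KK[a,X]$. Let $\phi$ be the operator, linear over all variables except $X$, which sends $s_\lambda[X]$ to $f_\lambda$. Then
\begin{equation}
\label{eq:phi}
\cl(L_{n+1}\sh g)=\phi(\tr g).
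\end{equation}

\begin{Claim}
\label{claim:L}
For $g\in\HH_n$, we have $\cl(L_ng)=\phi\nabla\cl(g)$.
\end{Claim}

Both sides vanish on $[\HH^{(1)},\HH_n]$, so it is enough to treat $g=\sh b$ and $g=T_1\sh b$. The first case is \eqref{eq:phi}, since $\tr b$ is free of $a$. For the second, $L_n=T_1\sh(L_{n-1})T_1$ gives $L_nT_1=T_1\sh(L_{n-1})+hL_n$. By \eqref{eq:cl}, \eqref{eq:phi}, induction on $n$ and \eqref{eq:nabla},
\[
\cl(L_nT_1\sh b)=a\,\phi\nabla\cl(b)+h\,\phi(\tr b)=\phi\nabla(a\cl b).
\]

\begin{Claim}
\label{claim:system}
We have
\[
V(\dot Y)=G(\phi\nabla)\big(\dot y_1Z+aV(\dot Y^+)\big)\qquad\text{and}\qquad\phi(Z)=Z+aV(Y).
\]
\end{Claim}

In the $n$-th term of $V(\dot Y)$, write $K_n=G(L_n)\sh K_{n-1}$. Claim~\ref{claim:L} extracts $G(L_n)$ as the operator $G(\phi\nabla)$. We then expand $\Gamma_n(\dot Y,Y)$ by \eqref{eq:Gamma}. By \eqref{eq:cl}, the first term gives
\[
\dot y_1\,h^{1-n}\tr\big(\Pi_{n-1}K_{n-1}\Gamma_{n-1}(Y)\big).
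\]
By Lemma~\ref{lem:average} and \eqref{eq:cl}, the second gives
\[
a\,h^{2-n}\cl\big(\sh(\Pi_{n-2})K_{n-1}\Gamma_{n-1}(\dot Y^+,Y)\big).
\]
Summing over $n$ proves the first identity.

For the second identity, let $z=K_n\Gamma_n(Y)$, which is central. By \eqref{eq:phi}, \eqref{eq:L}, Lemma~\ref{lem:average} and \eqref{eq:cl},
\[
\phi\big(\tr(\Pi_nz)\big)=\cl\big((1+h\,\Norm_1(T_1))\sh(\Pi_nz)\big)=\tr(\Pi_nz)+ha\cl\big(\sh(\Pi_{n-1})z\big),
\]
where the last term is absent for $n=0$. We multiply by $h^{-n}$ and sum.

\begin{Claim}
\label{claim:schur}
We have $Z=\sum_\lambda s_\lambda[X]\,s_\lambda[Y]\prod_{\square\in\lambda}G(v^{2\ct(\square)})$.
\end{Claim}

Write $\tau=\sum_\lambda\tau_\lambda\chi^\lambda$. By Lemma~\ref{lem:Gamma}(3), $\Gamma_n(Y)$ acts in the representation $\lambda$ by $h^ns_\lambda[Y]/\tau_\lambda$. The element $\sum_wT_wT_{w^{-1}}$ can be computed with any pair of dual bases. Using matrix units, we see that it acts by $\chi^\lambda(1)/\tau_\lambda$. Hence $\chi^\lambda(\Pi_n\Gamma_n(Y))=h^ns_\lambda[Y]$, and (H3) gives the claim.

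\begin{Claim}
\label{claim:phi}
The operator $\phi$ is the ring homomorphism $p_k\mapsto p_k+(v^k-v^{-k})^2a^k/k$.
\end{Claim}

The operator $\phi$ does not depend on $G$, and the proofs of Claims~\ref{claim:system} and~\ref{claim:schur} apply to the constant polynomial $G=t$. In that case, Claim~\ref{claim:schur} and the Cauchy identity give
\[
Z=\exp\Big(\sum_k\frac{k\,t^kp_kq_k}{(v^k-v^{-k})^2}\Big).
\]
Claim~\ref{claim:system} gives $aV(\dot Y)=Z\sum_d\dot y_d(at)^d$, and then $\phi(Z)=Z\exp(\sum_kq_ka^kt^k)$. The stated homomorphism has the same effect on $Z$. As the $s_\lambda[Y]$ are linearly independent, the two operators agree on every $s_\lambda[X]$.

\medskip

We return to the original $G$. Let $F_h=1+B(Y)$, which equals $\phi(Z)/Z$ by Claim~\ref{claim:system}. Since $Z$ is free of $a$ and $\phi$ is multiplicative, we have $\phi\nabla(Zf)=Z\,F_h\,\phi\nabla f$ for every $f$. Multiplying the first identity of Claim~\ref{claim:system} by $a/Z$, we obtain
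\[
B(\dot Y)=a\,G(F_h\,\phi\nabla)\big(\dot y_1+B(\dot Y^+)\big).
\]
By Claim~\ref{claim:phi}, $\phi$ preserves polynomials with coefficients in $\QQ[[h]]$, and it is the identity modulo $h$. Induction on the degree in the $t_j$ now shows that $B$ has no pole at $h=0$. At $h=0$ the equation becomes \eqref{eq:tamari}, and Proposition~\ref{prop:equation} concludes the proof.
\end{proof}

\begin{Remark}
The denominator of \eqref{eq:Phi} is modeled on the sums of products of Schur functions which count points on character varieties \cite{HLR}. The form $\cl$ is an algebraic version of the partial closure of a braid in the annulus, as used by Morton \cite{Mor}. Functional equations for a two-parameter deformation of the series of Claim~\ref{claim:schur} are given in \cite{BBD}. Our proofs do not use the results of these papers.
\end{Remark}

\subsection{The action and the Hurwitz formula}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
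Choose $J\geq\max M$. The specialization of Proposition~\ref{prop:special} replaces variables by monomials which are free of $h$. By Proposition~\ref{prop:positive}, it causes no cancellation in $\Phi$. Since $B$ has no pole at $h=0$, neither has $\Phi$. So $\Phi|_{h=0}$ is well defined, has coefficients in $\NN$, and is symmetric in the $m+2$ pairs of alphabets.

For a tuple $\boldsymbol\pi=(\pi_0,\dots,\pi_{m+1})$ of pointed partitions of $n$, let $b(\boldsymbol\pi)$ be the coefficient of \eqref{eq:monomial} in $\Phi|_{h=0}$. By symmetry, $\Sym_{m+2}$ acts on the finite set
\[
\mathcal O=\{(\boldsymbol\pi,i):1\leq i\leq b(\boldsymbol\pi)\}
\]
by permuting the entries of $\boldsymbol\pi$ and fixing $i$.

For $1\leq k\leq m$, the specialization sends $w(\pi_k;\dot X^k,X^k)$ to $u_k^{n-\ell_k}$, where $\ell_k$ is the number of parts of $\pi_k$. Proposition~\ref{prop:special} thus says that
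\[
(\pi_0,\,n-\ell_1,\dots,n-\ell_m,\,\pi_{m+1})\ \text{ on }\mathcal O
\qquad\text{and}\qquad
(R,\,\act_1,\dots,\act_m,\,C)\ \text{ on }\Int(M)
\]
have the same distribution. Choose a bijection $\mathcal O\to\Int(M)$ which matches these two tuples. Transporting the action and the maps $\pi_k$ along it proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
Take $J=m$, $t_m=t$ and all $u_k=1$, so that $G=t\omega^m$. The left side of the theorem is $F$. By Claim~\ref{claim:schur},
\[
Z=\sum_\lambda t^{|\lambda|}\exp\Big(m\hbar\sum_{\square\in\lambda}\ct(\square)\Big)s_\lambda[X]\,s_\lambda[Y].
\]
The character formula for double Hurwitz numbers \cite{Oko} states that the logarithm of this series is
\[
\log Z=\sum_{n\geq1}\ \sum_{\alpha,\beta\vdash n}\ \sum_{r\geq0}t^n\,\frac{(m\hbar)^r}{r!}\,H^r_{\alpha\beta}
\prod_i\frac{\alpha_i\,p_{\alpha_i}}{v^{\alpha_i}-v^{-\alpha_i}}\prod_i\frac{\beta_i\,q_{\beta_i}}{v^{\beta_i}-v^{-\beta_i}}.
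\]
We have $v^k-v^{-k}=k\hbar+O(\hbar^3)$. A term of genus $g$ therefore has order $\hbar^{2g-2}$, and $\log Z=\hbar^{-2}\mathcal F+O(1)$ coefficientwise. By Claim~\ref{claim:phi}, $\phi$ adds $\hbar^2ka^k+O(\hbar^4)$ to $p_k$. Hence
\[
\log F_h=\phi(\log Z)-\log Z=\sum_{k\geq1}k\,a^k\,\frac{\partial\mathcal F}{\partial p_k}+O(\hbar^2).
\]
At $\hbar=0$ we have $F_h=F$ by Proposition~\ref{prop:special}, which gives the formula.
\end{proof}

\end{document}
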